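\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ci}{\mathcal{C}^\infty}

\title{A short proof of the directional local trace formula
in Toeplitz quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $r$ Poisson commuting Hamiltonians with holomorphic flows on a
quantized compact K\"ahler manifold. Paoletti's directional local trace
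formula gives the scaling asymptotics of the smoothed spectral kernel of the
associated Toeplitz operators, as the spectral parameter goes to infinity
along a ray in $\R^r$. We derive it from the Boutet de Monvel--Sj\"ostrand
parametrix by one integration by parts estimate and Taylor's formula in
$\lambda^{-1/2}$. The argument rests on the positivity of a single quadratic
form, and uses neither shrinking cut-offs nor a stationary phase lemma.
It gives the expansion on a fixed neighborhood of the concentration locus, with
a remainder that decays rapidly in the rescaled normal variable.
\end{abstract}

\section{Introduction}

The subject of this paper is the local trace formula for commuting Hamiltonians
proved by Paoletti in \cite{P}. We give a shorter proof of a slightly stronger
statement. We begin with the setting, mostly in the notation of \cite{P}.

\subsection{Quantization and distributional traces}

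\subsubsection{The Hardy space and commuting Hamiltonians}

Let $(M,J,\omega)$ be a compact K\"ahler manifold of complex dimension $d$, with
metric $g=\omega(\cdot,J\cdot)$, and let $\mathcal{A}\to M$ be a Hermitian
holomorphic line bundle of curvature $-2i\,\omega$. The unit circle bundle
$\pi:X\to M$ of $\mathcal{A}^\vee$ carries a connection form $\alpha$, with
$\alpha(\partial_\theta)=1$ and $\dd\alpha=2\,\pi^*\omega$. We give $X$ the metric
$\alpha^2+\pi^*g$, and let $\dd V_X$ be the Riemannian density divided by $2\pi$.
We write $m_x=\pi(x)$ and identify $T_{m_x}M$ with $\ker\alpha_x$.
The Szeg\"o projector $\Pi$ is the orthogonal projector of $L^2(X)$ onto the Hardy
space $H(X)\cong\bigoplus_{k\ge0}H^0(M,\mathcal{A}^{\otimes k})$.

Let $f_1,\dots,f_r\in\Ci(M,\R)$ Poisson commute and be \emph{compatible}, that is,
have holomorphic Hamiltonian flows. Put $\ft=\R^r$, with its Euclidean structure, and
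$\Phi=(f_1,\dots,f_r):M\to\ft^\vee$. Each $\xi\in\ft$ determines a function
$\Phi^\xi=\langle\Phi,\xi\rangle$ and vector fields $\xi_M$, $\xi_X$ by
\begin{equation}\label{eq:fields}
\dd\Phi^\xi=2\,\omega(\xi_M,\cdot),\qquad
\xi_X=\xi_M^\sharp-\Phi^\xi\,\partial_\theta,
\end{equation}
where $\sharp$ denotes the horizontal lift. These fields generate isometric actions
$\phi^M$ and $\phi^X$ of $\R^r$, which preserve $\Phi$, $\alpha$ and $H(X)$.
We abbreviate $y_\bs=\phi^X_{-\bs}(y)$. The quantized action
$\mathfrak{U}(\bs)=(\phi^X_{-\bs})^*\circ\Pi$ then has kernel $\Pi(y_\bs,y')$.

\subsubsection{The joint spectrum and its trace}

The generators of $\mathfrak{U}$ are commuting first order Toeplitz operators.
Let $(e_j)$ be an orthonormal basis of $H(X)$ made of joint eigenfunctions, so that
$\mathfrak{U}(\bs)e_j=e^{i\langle\Lambda_j,\bs\rangle}e_j$, and set
$\mathrm{tr}(\mathfrak{U})=\sum_je^{i\langle\Lambda_j,\cdot\rangle}$.
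Given $\bs_0\in\R^r$, a unit covector $\beta\in\ft^\vee$ and $\chi\in\Ci_0(\R^r)$, put
$\chi_{\bs_0}=\chi(\cdot-\bs_0)$ and
$$
\mathcal{S}_\chi(\lambda\beta,\bs_0)=\int_{\R^r}\chi_{\bs_0}(\bs)\,
e^{-i\lambda\langle\beta,\bs\rangle}\,\mathfrak{U}(\bs)\,\dd\bs .
$$
When $\mathbf{0}\notin\Phi(M)$ this operator is smoothing (see \S\ref{sec:local}).
On the diagonal its kernel is
$$
\mathcal{S}_\chi(\lambda\beta,\bs_0,y,y)=\sum_j
e^{-i\langle\lambda\beta-\Lambda_j,\bs_0\rangle}\,
\widehat\chi(\lambda\beta-\Lambda_j)\,|e_j(y)|^2,
$$
and its trace is the Fourier transform
\begin{equation}\label{eq:trace}
\mathcal{F}\big(\chi_{\bs_0}\cdot\mathrm{tr}(\mathfrak{U})\big)(\lambda\beta)
=\int_X\mathcal{S}_\chi(\lambda\beta,\bs_0,y,y)\,\dd V_X(y).
\end{equation}

For $r=1$, the asymptotics of (\ref{eq:trace}) as $\lambda\to+\infty$ are an
instance of the trace formula of Boutet de Monvel and Guillemin \cite{BG}, and those
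of the integrand were found in \cite{P1}. Arbitrary $r$ was treated in \cite{P}.
The closely related Szeg\"o kernels of a torus action along a ray of weights are
studied in \cite{P2} and \cite{C}.

\subsubsection{The concentration locus}

\begin{defn}
Set $M_\beta=\Phi^{-1}(\R_+\beta)$ and $X_\beta=\pi^{-1}(M_\beta)$. Let $X(\bs_0)$ be the
fixed locus of $\phi^X_{\bs_0}$, and
$$Z=X_\beta(\bs_0)=X_\beta\cap X(\bs_0).$$
For $x\in Z$ we write $\nu=\|\Phi(m_x)\|$, so that $\Phi(m_x)=\nu\beta$, and we
denote by $A$ the unitary map $\dd_{m_x}\phi^M_{-\bs_0}$ of $T_{m_x}M$.
\end{defn}

\begin{defn}
For $m\in M_\beta$ and an orthonormal basis $(\eta_k)$ of $\ker\beta=\ker\Phi(m)$, set
$$\mathcal{D}(m)=\sqrt{\det\big[g_m(\eta_{kM},\eta_{lM})\big]_{k,l}},$$
with $\mathcal{D}=1$ if $r=1$.
\end{defn}

\subsubsection{Heisenberg local coordinates}\label{sec:hlc}

We use the Heisenberg local coordinates of \cite[\S1.2]{SZ}. A system centered at $x$
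is written $(\theta,\bv)\mapsto x+(\theta,\bv)$, with
$\bv\in\mathbb{C}^d\cong T_{m_x}M$ (unitarily), and $x+\bv=x+(0,\bv)$.
The circle acts by translation in $\theta$, and
\begin{equation}\label{eq:alpha}
\alpha=\dd\theta+\omega_{m_x}(\bv,\dd\bv)+O(\|\bv\|^2).
\end{equation}
Locally, such systems can be chosen to depend smoothly on their center. We fix any
finite number of smooth families of them, parametrized by compact subsets of $Z$ whose
interiors cover $Z$. The notation $x+\bv$ refers to any one of these families.
Finally, for $\bu,\bv\in T_{m_x}M$ we put
$$
\psi_2(\bu,\bv)=-i\,\omega_{m_x}(\bu,\bv)-\tfrac12\|\bu-\bv\|^2,
\qquad \langle\bv\rangle=(1+\|\bv\|^2)^{1/2}.
$$

\subsection{The statements}

Our assumptions are those of \cite{P}.

\medskip
\noindent\textbf{General Hypothesis.}
\begin{enumerate}
\item The $f_j$ are compatible and Poisson commute, and $\mathbf{0}\notin\Phi(M)$.
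\item $\|\beta\|=1$, $\Phi$ is transverse to $\R_+\beta$, and $Z\neq\emptyset$.
\item $\chi$ is supported in $\{\|\bs\|\le\epsilon\}$, with $\epsilon>0$ small enough.
\end{enumerate}
The number $\epsilon$ is fixed in \S\ref{sec:rescale}. It does not depend on
$\lambda$ or on the parameters $K,N,D,\delta$ below.

\begin{thm}\label{thm:decay}
Under the General Hypothesis, for every $N$ there is $C_N>0$ such that, for all
$y\in X$ and $\lambda\ge1$,
$$
\big|\mathcal{S}_\chi(\lambda\beta,\bs_0,y,y)\big|\le
C_N\,\lambda^{d+\frac{1-r}{2}}\,\big(1+\sqrt\lambda\,\mathrm{dist}_X(y,Z)\big)^{-N}.
$$
In particular, for any $D,\delta>0$ the left hand side is $O(\lambda^{-\infty})$,
uniformly for $\mathrm{dist}_X(y,Z)\ge D\,\lambda^{\delta-1/2}$.
\end{thm}

By Lemma \ref{lem:geometry} below, $Z$ is a submanifold. Its normal space $N_x$ at $x$
consists of the orthogonal sums
\begin{equation}\label{eq:split}
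\bv=\bw+\bn,\qquad \bw\in W_x=\ker(A-I)^\perp,\quad
\bn=J\xi_M(m_x),\quad \xi\in\ker\beta .
\end{equation}
The main result is the expansion in these directions.

\begin{thm}\label{thm:main}
Under the General Hypothesis, there are $\rho>0$ and polynomials
$\mathcal{R}_\ell(x;\bn,\bw)$ on $N_x$, of degree $\le3\ell$ and parity $(-1)^\ell$,
smooth in $x$ and with $\mathcal{R}_0=\chi(\mathbf{0})$, for which the following holds.
Put $y_\lambda=x+\bv/\sqrt\lambda$. For all integers $K,N\ge0$, uniformly in
$\lambda\ge1$, $x\in Z$ and $\bv=\bw+\bn\in N_x$ with $\|\bv\|\le\rho\sqrt\lambda$,
\begin{multline}\label{eq:main}
\mathcal{S}_\chi(\lambda\beta,\bs_0,y_\lambda,y_\lambda)=
\frac{2^{\frac{r+1}{2}}\,\pi}{\nu}
\left(\frac{\lambda}{\pi\nu}\right)^{d+\frac{1-r}{2}}
\frac{e^{-i\lambda\langle\beta,\bs_0\rangle}}{\mathcal{D}(m_x)}\\
\cdot\Big[e^{[\psi_2(A\bw,\bw)-2\|\bn\|^2]/\nu}
\sum_{\ell<K}\lambda^{-\ell/2}\,\mathcal{R}_\ell(x;\bn,\bw)
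+O\big(\lambda^{-K/2}\langle\bv\rangle^{-N}\big)\Big].
\end{multline}
\end{thm}

\begin{rem}
These statements contain Theorems 1.1 and 1.2 of \cite{P}. There the expansion is
asserted for $\|\bv\|\le D\lambda^\delta$ with $0<\delta<1/6$. In that range
$\lambda^{-\ell/2}\mathcal{R}_\ell=O(\lambda^{-\ell(1/2-3\delta)})$, and the modulus of the
exponential is at most $e^{-c\|\bv\|^2}$ for some $c>0$. Using (\ref{eq:main}) with more
terms, one sees that the remainder in brackets is then also
$O(\lambda^{-K(1/2-3\delta)}e^{-c\|\bv\|^2}+\lambda^{-N})$ for every $N$.
\end{rem}

Let $Z_j$ be the connected components of $Z$. An isometry commutes with parallel
transport along any curve that it fixes pointwise. Therefore
$d_j=\dim_{\mathbb{C}}\ker(A-I)$ and
$\mathfrak{c}_j=\det_{\mathbb{C}}\big((I-A)|_{W_x}\big)$ are constant on $Z_j$.
Integration gives the global formula of \cite{P}.

\begin{cor}\label{cor:trace}
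Under the General Hypothesis, (\ref{eq:trace}) is a sum of terms
$\mathcal{F}_j(\lambda)$, one for each $Z_j$, such that
$$
\mathcal{F}_j(\lambda)\sim\frac{2\pi}{\mathfrak{c}_j}\,
e^{-i\lambda\langle\beta,\bs_0\rangle}\left(\frac\lambda\pi\right)^{d_j+1-r}
\sum_{k\ge0}\lambda^{-k}\,\mathcal{U}_{jk}.
$$
If $\dd V$ is the Riemannian density of $\pi(Z_j)$, then
$$
\mathcal{U}_{j0}=\chi(\mathbf{0})\int_{\pi(Z_j)}
\frac{\dd V(m)}{\|\Phi(m)\|^{d_j+2-r}\,\mathcal{D}(m)}.
$$
\end{cor}

\begin{rem}[The method]
The proof in \cite{P} first shows that $\bs_0$ is a locally isolated period. It then
confines the variables, in several stages, to regions of size $\lambda^{\delta-1/2}$.
Finally it expands the integrand and applies stationary phase to each term.
Here the normal variable is treated together with the integration variables. One
quadratic form in all of them is positive definite (Lemma \ref{lem:positive}).
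It follows that the rescaled integral is a smooth function of $h=\lambda^{-1/2}$ up to
$h=0$, and that all its $h$-derivatives decay rapidly in $\bv$.
Theorem \ref{thm:main} is Taylor's formula for this function, and
Theorem \ref{thm:decay} is the case $K=0$.
\end{rem}

\begin{rem}[Sources]
Like \cite{P}, we start from the parametrix of \cite{BS} and rescale in Heisenberg
coordinates in the manner of \cite{SZ}. The content of Lemmas \ref{lem:geometry} and
\ref{lem:jet} is in \cite{P}, where it rests on earlier papers; we prove both directly.
Lemma \ref{lem:ibp} is a variant of H\"ormander's estimate \cite[Theorem 7.7.1]{H}, from
which we take the quantity $E(\Psi)$. Expanding a rescaled integrand in $h$ is the
classical device of Laplace's method. Remainders with decay in the rescaled variables are
familiar from Bergman kernels \cite{DLM}, \cite{MZ} and from isotropic states \cite{GUW}.
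Related kernels on CR manifolds are treated in \cite{HHL} and \cite{S} by the complex
stationary phase theorem of \cite{MS}. We need neither that theorem nor the almost
analytic extensions in its statement.
\end{rem}

\section{Preliminaries}

We write $O_k$ for a smooth function vanishing to order $k$ at the origin. Once
$x\in Z$ is given, $g$, $\omega$ and the fields $\tau_M$ are evaluated at $m=m_x$.

\subsection{The moment map and the fixed locus}

\begin{lem}\label{lem:geometry}
Let $x\in Z$.
\begin{enumerate}
\item The map $\xi\mapsto\xi_M$ is injective on $\ker\beta$.
\item $A$ fixes $\tau_M$ and $J\tau_M$ for all $\tau\in\ft$. The space $W_x$ is complex
and $A$-invariant, and it is orthogonal to these vectors for both $g$ and $\omega$.
\item $Z$ is a compact $S^1$-invariant submanifold, with normal space (\ref{eq:split}).
\end{enumerate}
\end{lem}

\begin{proof}
Transversality means that $\dd_m\Phi(T_mM)+\R\beta=\ft^\vee$. Taking annihilators and
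using (\ref{eq:fields}) gives 1. Since the action is Abelian and $A$ is unitary, 2 holds.

The set $X_\beta$ is closed because $\mathbf{0}\notin\Phi(M)$. Near $x$ it is defined by
the equations $\Phi^\xi\circ\pi=0$, $\xi\in\ker\beta$, whose gradients are $2J\xi_M$.
By 1, it is a submanifold with normal space $\{J\xi_M:\xi\in\ker\beta\}$.
The set $X(\bs_0)$ is the fixed locus of an isometry commuting with $S^1$, hence a closed
submanifold with normal space $W_x$. By 2 the two normal spaces are orthogonal, so the
intersection is transverse and 3 follows.
\end{proof}

\subsection{The Szeg\"o kernel along the flow}

Apart from (\ref{eq:alpha}) and textbook facts, the only result we quote is the
following. It is due to Boutet de Monvel and Sj\"ostrand \cite{BS}; for the normalization
and for (b), see \cite[\S\S2--3]{SZ}.

\begin{thm}\label{thm:BS}
There are $\psi\in\Ci(X\times X)$ and a classical symbol
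$s(t,y,y')\sim\sum_{j\ge0}t^{d-j}s_j(y,y')$, smooth for $t\ge0$ and with
$s_0(y,y)=\pi^{-d}$, such that
$$
\Pi(y,y')-\int_0^{+\infty}e^{it\psi(y,y')}\,s(t,y,y')\,\dd t\ \in\ \Ci(X\times X),
$$
and:
\begin{itemize}
\item[(a)] $\Im\psi>0$ off the diagonal, $\psi(y,y)=0$, and
$\dd_{(y,y)}\psi=(\alpha_y,-\alpha_y)$;
\item[(b)] in Heisenberg coordinates,
$$i\,\psi\big(x+(\theta,\bu),x+\bv\big)=i\theta-\tfrac12\theta^2+\psi_2(\bu,\bv)+O_3 .$$
\end{itemize}
\end{thm}

The phase is often given only near the diagonal. Since $\Pi$ is smooth elsewhere, one
may cut off $s$ and extend $\psi$ with $\Im\psi>0$. Note also that, $s$ being classical,
$z^d\,s(1/z,y,y')$ is smooth up to $z=0$.

\begin{lem}\label{lem:jet}
Let $x\in Z$ and $y=x+\bv$, with $\bv$ as in (\ref{eq:split}). As a function of
$(\tau,\bv)\in\ft\times N_x$,
\begin{align*}
i\,\psi(y_{\bs_0+\tau},y)={}&i\nu\langle\beta,\tau\rangle
-\tfrac12\nu^2\langle\beta,\tau\rangle^2-\tfrac12\|\tau_M\|^2\\
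&+2i\,g(\tau_M,\xi_M)+\psi_2(A\bw,\bw)+O_3 .
\end{align*}
\end{lem}

\begin{proof}
Write $y_{\bs_0+\tau}=x+(\Theta,V)$. Then $\Theta=O_1$ and $V=A\bv-\tau_M+O_2$.
To find $\Theta$, we evaluate $\alpha$ in two ways on the velocity at $z=1$ of the curve
$z\mapsto(x+z\bv)_{\bs_0+z\tau}$. Let a dot denote $\partial_z|_{z=1}$; this operation
multiplies a homogeneous polynomial in $(\tau,\bv)$ by its degree.

By (\ref{eq:alpha}), the value is $\dot\Theta+\omega(V,\dot V)+O_3$. This equals
$\dot\Theta+O_3$, since $\dot V=V+O_2$. On the other hand, the flow preserves $\alpha$ and
$\Phi$, so by (\ref{eq:fields}) and (\ref{eq:alpha}) the value is
$$
\alpha_y\big((0,\bv)\big)+\Phi^\tau(m_y)=\Phi^\tau(m)+2\,\omega(\tau_M,\bv)+O_3 .
$$
Hence $\Theta=\nu\langle\beta,\tau\rangle+\omega(\tau_M,\bv)+O_3$.
By Lemma \ref{lem:geometry}, we have $\omega(\tau_M,\bv)=g(\tau_M,\xi_M)$ and
$$
\psi_2(A\bv-\tau_M,\bv)=\psi_2(A\bw,\bw)+i\,g(\tau_M,\xi_M)-\tfrac12\|\tau_M\|^2 .
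$$
Now substitute in Theorem \ref{thm:BS}(b).
\end{proof}

\subsection{Rescaled integrals}

For a complex function $\Psi$ of $\tau\in\R^r$, and possibly of other variables, set
$$
E(\Psi)=\|\partial_\tau\Psi\|^2-\Re\Psi .
$$

\begin{lem}\label{lem:ibp}
Let $b\in\Ci_0(\R^r)$, and let $\Psi$ be smooth near $\mathrm{supp}\,b$. Suppose that on
$\mathrm{supp}\,b$ we have $\Re\Psi\le0$ and $|\partial^\gamma\Psi|\le B$ for
$2\le|\gamma|\le N+1$. Then, for every real $k\ge1$,
$$
\Big|\int e^{k\Psi}\,b\,\dd\tau\Big|\le C_{r,N,B}\sum_{|\gamma|\le N}
\int|\partial^\gamma b|\,\big(1+k\,E(\Psi)\big)^{-N/2}\,\dd\tau .
$$
\end{lem}

\begin{proof}
The substitution $\tau\mapsto\tau/\sqrt k$ reduces us to $k=1$. Put
$\Psi'=\partial_\tau\Psi$. The operator
$L=\langle\Psi'\rangle^{-2}\big(1+\overline{\Psi'}\cdot\partial_\tau\big)$ satisfies
$Le^\Psi=e^\Psi$. By the chain rule, its coefficients and their derivatives of order
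$\le N$ are $O(\langle\Psi'\rangle^{-1})$. Thus
$\int e^\Psi b=\int e^\Psi(L^{\mathrm t})^Nb$, with
$$
|(L^{\mathrm t})^Nb|\le C\,\langle\Psi'\rangle^{-N}\sum_{|\gamma|\le N}|\partial^\gamma b| .
$$
Finally, $|e^\Psi|\le C\,(1-\Re\Psi)^{-N/2}$ and
$\langle\Psi'\rangle^2\,(1-\Re\Psi)\ge1+E(\Psi)$.
\end{proof}

\begin{prop}\label{prop:taylor}
Write $p=(\tau,q)\in\R^r\times\R^n$. Let $\Psi$ be smooth near $p=0$, with $\Re\Psi\le0$
and $\Psi=Q+O_3$ for a complex quadratic form $Q$. Assume that
\begin{itemize}
\item[(i)] $\Re Q(\tau,0)<0$ for $\tau\ne0$;
\item[(ii)] $E(Q)(p)>0$ for $p\neq0$.
\end{itemize}
Then the following holds for all sufficiently small $\rho>0$. Let
$a\in\Ci([0,1]\times\R^{r+n})$ vanish for $\|p\|\ge\rho$, and set
$$
G(h,q)=\int_{\R^r}e^{\Psi(hp)/h^2}\,a(h^2,hp)\,\dd\tau\qquad(0<h\le1,\ q\in\R^n).
$$
There are polynomials $P_\ell(p)$ of degree $\le3\ell$ and parity $(-1)^\ell$, with
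$P_0=a(0,0)$, such that for all $K,N\ge0$
\begin{equation}\label{eq:taylor}
G(h,q)=\sum_{\ell<K}h^\ell\int_{\R^r}e^{Q(p)}P_\ell(p)\,\dd\tau
+O\big(h^K\langle q\rangle^{-N}\big).
\end{equation}
Each integral in the sum is $O(\langle q\rangle^{-N})$. If $\Psi$ and $a$ depend smoothly
on a parameter in a compact set, then so does $P_\ell$, and both $\rho$ and the estimates
are uniform.
\end{prop}

\begin{proof}
We work in the region $|h|\le1$, $\|hp\|\le\rho$, outside of which the integrand is zero.
There the function
\begin{equation}\label{eq:Psih}
\Psi_h(p)=h^{-2}\,\Psi(hp)=\int_0^1(1-z)\,\Psi''(zhp)[p,p]\,\dd z
\end{equation}
is smooth in $(h,p)$, with $\Psi_0=Q$. Its $\tau$-derivatives of each order $\ge2$ are
bounded. Since $\Psi-Q$ and $E(\Psi)-E(Q)$ are $O_3$, both $\Psi_h-Q$ and
$E(\Psi_h)-E(Q)$ are $O(|h|\,\|p\|^3)=O(\rho\,\|p\|^2)$. For small $\rho$, (i) and (ii)
therefore give $c,C>0$ such that
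\begin{equation}\label{eq:coercive}
\Re\Psi_h\le-c\,\|\tau\|^2+C\,\|q\|^2,\qquad E(\Psi_h)\ge c\,\|p\|^2 .
\end{equation}

Put $b_0=a(h^2,hp)$, and define $b_\ell$ by
$\partial_h^\ell(e^{\Psi_h}b_0)=e^{\Psi_h}b_\ell$. Then $b_\ell$ is a linear combination of
products
$$
\partial_h^{j_0}b_0\cdot\partial_h^{j_1}\Psi_h\cdots\partial_h^{j_k}\Psi_h,
\qquad j_0+\dots+j_k=\ell,\quad j_1,\dots,j_k\ge1 .
$$
For every $\gamma$ we have
$\partial_\tau^\gamma\partial_h^jb_0=O(\langle p\rangle^{j})$ and, by (\ref{eq:Psih}),
$\partial_\tau^\gamma\partial_h^j\Psi_h=O(\langle p\rangle^{j+2})$. As $k\le\ell$, this gives
\begin{equation}\label{eq:bl}
\partial_\tau^\gamma b_\ell=O(\langle p\rangle^{3\ell})\qquad\text{for every }\gamma .
\end{equation}
At $h=0$ every factor is a polynomial in $p$. So $P_\ell=b_\ell|_{h=0}/\ell!$ is a
polynomial of degree $\le3\ell$. It has parity $(-1)^\ell$, because $\Psi_h$ and $b_0$
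are invariant under $(h,p)\mapsto(-h,-p)$.

By (\ref{eq:bl}) and the first inequality in (\ref{eq:coercive}), for fixed $q$ we may
differentiate under the integral sign. Thus $G(\cdot,q)$ is smooth on $[0,1]$, and
$\partial_h^\ell G=\int e^{\Psi_h}b_\ell\,\dd\tau$. For $h>0$ we apply
Lemma \ref{lem:ibp} to this integral, with $k=1$ and with $N+3\ell+r+1$ in place of $N$.
By (\ref{eq:bl}) and the second inequality in (\ref{eq:coercive}),
$$
|\partial_h^\ell G(h,q)|\le C\int_{\R^r}\langle p\rangle^{-N-r-1}\,\dd\tau
\le C'\,\langle q\rangle^{-N},
$$
with constants independent of $h$ and $q$. By continuity this also holds at $h=0$.
Now (\ref{eq:taylor}) is Taylor's formula in $h$. All constants depend only on lower bounds
for the forms $-\Re Q(\cdot,0)$ and $E(Q)$, and on upper bounds for derivatives of $\Psi$ and
$a$. This gives the uniformity.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}}

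From now on $\lambda\ge1$, and
$S_\lambda(y)=e^{i\lambda\langle\beta,\bs_0\rangle}\,\mathcal{S}_\chi(\lambda\beta,\bs_0,y,y)$.

\subsection{Concentration near $Z$}\label{sec:local}

Insert the parametrix in the definition of $\mathcal{S}_\chi$ and put $\bs=\bs_0+\tau$.
We are led to the integral over $t\in(0,+\infty)$ of
$$
I(t,\lambda,y,y')=\int_\ft e^{it\psi(y_{\bs_0+\tau},y')-i\lambda\langle\beta,\tau\rangle}\,
\chi(\tau)\,s(t,y_{\bs_0+\tau},y')\,\dd\tau .
$$
By Theorem \ref{thm:BS}(a) and (\ref{eq:fields}),
\begin{equation}\label{eq:alt}
\Im\psi(y_{\bs_0+\tau},y')=0\ \Longrightarrow\
y_{\bs_0+\tau}=y'\ \text{ and }\ \partial_\tau\psi(y_{\bs_0+\tau},y')=\Phi(m_y)\ne\mathbf{0}.
\end{equation}
So $E\big(i\psi(y_{\bs_0+\tau},y')\big)$ never vanishes. By Lemma \ref{lem:ibp} with $k=t$,
for fixed $\lambda$ the function $I$ and its derivatives in $(y,y')$ are uniformly
$O(t^{-\infty})$. Hence $\mathcal{S}_\chi(\lambda\beta,\bs_0)$ has a smooth kernel, and
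uniformly in $y$
\begin{equation}\label{eq:SI}
S_\lambda(y)=\int_0^{+\infty}I(t,\lambda,y,y)\,\dd t+O(\lambda^{-\infty}).
\end{equation}
The error comes from the smooth remainder in Theorem \ref{thm:BS}: it is the Fourier
transform, at $\lambda\beta$, of a test function of $\tau$ depending smoothly on $y$.

\begin{lem}\label{lem:local}
Let $\mathcal{K}\subset X\times[0,+\infty]$ be compact and disjoint from
$$\Gamma=\big\{\big(x,\,1/\|\Phi(m_x)\|\big):x\in Z\big\}.$$
If $\epsilon$ is small enough, then $I(t,\lambda,y,y)=O\big((t+\lambda)^{-\infty}\big)$
uniformly for $(y,t/\lambda)\in\mathcal{K}$.
\end{lem}

\begin{proof}
Identify $t/\lambda\in[0,+\infty]$ with $\mu=t/(t+\lambda)\in[0,1]$. The exponent in $I$
is $(t+\lambda)\,\Upsilon$, where
$$
\Upsilon=i\mu\,\psi(y_{\bs_0+\tau},y)-i(1-\mu)\langle\beta,\tau\rangle .
$$
Suppose that $E(\Upsilon)=0$ at $\tau=0$. Then $\mu\neq0$, because $\beta\ne0$.
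By (\ref{eq:alt}), we get $y_{\bs_0}=y$ and $\mu\,\Phi(m_y)=(1-\mu)\beta$, that is,
$(y,t/\lambda)\in\Gamma$. By compactness, $E(\Upsilon)$ therefore has a positive lower bound
on $\{\|\tau\|\le\epsilon\}\times\mathcal{K}$ for small $\epsilon$. The
$\tau$-derivatives of the amplitude are $O\big((1+t)^d\big)$, so the claim follows from
Lemma \ref{lem:ibp} with $k=t+\lambda$.
\end{proof}

\subsection{Rescaling near $Z$}\label{sec:rescale}

Let $x\in Z$, and put
$$
y=x+\bv,\qquad t=\frac{\lambda\,(1+\sigma)}{\nu},\qquad
q=(\sigma,\bv)\in\R\times N_x,\qquad p=(\tau,q).
$$
The exponent in $I(t,\lambda,y,y)$ becomes $\lambda\Psi(p)$, where
$$
\Psi(p)=\frac{1+\sigma}{\nu}\;i\,\psi(y_{\bs_0+\tau},y)-i\langle\beta,\tau\rangle .
$$
We have $\Re\Psi\le0$ for $\sigma\ge-1$. By Lemma \ref{lem:jet}, $\Psi=Q+O_3$ with
\begin{equation}\label{eq:Q}
Q=i\sigma\langle\beta,\tau\rangle-\frac\nu2\langle\beta,\tau\rangle^2
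+\frac1\nu\Big[2i\,g(\tau_M,\xi_M)-\frac12\|\tau_M\|^2+\psi_2(A\bw,\bw)\Big].
\end{equation}

\begin{lem}\label{lem:positive}
$Q$ satisfies conditions (i) and (ii) of Proposition \ref{prop:taylor}.
\end{lem}

\begin{proof}
We have
$$
-2\nu\,\Re Q=\nu^2\langle\beta,\tau\rangle^2+\|\tau_M\|^2+\|A\bw-\bw\|^2 .
$$
By Lemma \ref{lem:geometry}, this vanishes only if $\tau=0$ and $\bw=0$, which proves (i).
Suppose now that $E(Q)(p)=0$. Then $\tau=0$ and $\bw=0$, and the equation
$\partial_\tau Q=0$ reads
$$
\nu\sigma\,\langle\beta,\eta\rangle+2\,g(\eta_M,\xi_M)=0\qquad\text{for all }\eta\in\ft .
$$
The choice $\eta=\xi\in\ker\beta$ gives $\xi_M=0$. Hence $\bn=0$, and then $\sigma=0$.
\end{proof}

Fix $\rho\in(0,1)$ for which Proposition \ref{prop:taylor} applies at every $x\in Z$.
The map $(x,\bv)\mapsto x+\bv$ agrees to first order along $Z$ with the normal exponential
map. After decreasing $\rho$, it is therefore an embedding on $\{\|\bv\|\le\rho\}$ for each
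of our coordinate families, and
\begin{equation}\label{eq:dist}
\tfrac12\|\bv\|\le\mathrm{dist}_X(x+\bv,Z)\le2\|\bv\|
\qquad(\bv\in N_x,\ \|\bv\|\le\rho).
\end{equation}
These points $x+\bv$ fill a compact neighborhood $T$ of $Z$.

Let $\kappa(q)$ be a smooth radial cut-off, equal to $1$ for $\|q\|\le\rho/4$ and to $0$ for
$\|q\|\ge\rho/2$. Let $\mathcal{K}$ be the union of
$\overline{X\setminus T}\times[0,+\infty]$ with the set of pairs
$\big(x+\bv,(1+\sigma)/\nu\big)$ such that $\|\bv\|\le\rho$, $\sigma\in[-1,+\infty]$ and
$\|q\|\ge\rho/4$. It is compact, and by (\ref{eq:dist}) it does not meet $\Gamma$.
We fix $\epsilon\le\rho/2$ as in Lemma \ref{lem:local}. Then
$S_\lambda=O(\lambda^{-\infty})$ outside $T$, while on $T$ we may insert the factor
$\kappa(q)$ in the integral (\ref{eq:SI}).

\begin{proof}[Proof of Theorem \ref{thm:decay}]
With $y=x+\bv$, define
$$
a(z,p)=\chi(\tau)\,\kappa(q)\,(\pi\nu z)^d\,
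s\Big(\frac{1+\sigma}{\nu z},\,y_{\bs_0+\tau},\,y\Big).
$$
This function is smooth up to $z=0$, it vanishes for $\|p\|\ge\rho$, and
$a(0,0)=\chi(\mathbf{0})$. For $\|\bv\|\le\rho$ we have just shown that
$$
S_\lambda(x+\bv)=\frac\lambda\nu\Big(\frac{\lambda}{\pi\nu}\Big)^d
\int_\R\int_\ft e^{\lambda\Psi(p)}\,a(1/\lambda,p)\,\dd\tau\,\dd\sigma+O(\lambda^{-\infty}).
$$
Put $h=\lambda^{-1/2}$ and replace $p$ by $hp$. The double integral becomes
$h^{r+1}\int_\R G(h,q)\,\dd\sigma$, with $G$ as in Proposition \ref{prop:taylor}.
Integrating (\ref{eq:taylor}) in $\sigma$, with $N+2$ in place of $N$, we obtain for
$\|\bv\|\le\rho/h$
\begin{multline}\label{eq:expansion}
S_\lambda(x+h\bv)=\frac{\lambda^{\frac{1-r}{2}}}{\nu}\Big(\frac{\lambda}{\pi\nu}\Big)^d\\
\cdot\Big[\sum_{\ell<K}h^\ell\int_\R\Big(\int_\ft e^{Q}P_\ell\,\dd\tau\Big)\dd\sigma
+O\big(h^K\langle\bv\rangle^{-N}\big)\Big].
\end{multline}
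The term $O(\lambda^{-\infty})$ has been absorbed in the remainder, since
$\langle\bv\rangle\le2/h$.

Take $K=0$. In view of (\ref{eq:dist}), this is the asserted bound on $T$. Outside $T$
the bound holds because $S_\lambda=O(\lambda^{-\infty})$ there.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:trace}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to evaluate the Gaussian integrals in (\ref{eq:expansion}). Choose
$\zeta\in\ft$ with $\langle\beta,\zeta\rangle=1$. Subtracting an element of $\ker\beta$, we
arrange that $\zeta_M$ is orthogonal to $\eta_M$ for all $\eta\in\ker\beta$. Write
$\tau=u\,\zeta+\eta$, with $u\in\R$ and $\eta\in\ker\beta$. Then
$\dd\tau=\dd u\,\dd\eta$, because $\|\beta\|=1$. The variables in (\ref{eq:Q}) separate:
$$
Q=\Big[i\sigma u-\frac{\nu^2+\|\zeta_M\|^2}{2\nu}\,u^2\Big]
+\frac1\nu\Big[2i\,g(\eta_M,\xi_M)-\frac12\|\eta_M\|^2\Big]
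+\frac{\psi_2(A\bw,\bw)}{\nu}.
$$
Call the first two summands $Q_1$ and $Q_2$.

The iterated integral $\int\big(\int u^j\sigma^ke^{Q_1}\,\dd u\big)\dd\sigma$ converges,
since the inner integral is a Schwartz function of $\sigma$. It does not depend on $\bv$,
and for $j=k=0$ it equals $2\pi$ by Fourier inversion.

The map $\eta\mapsto\eta_M$ has Jacobian $\mathcal{D}(m)$, and $\|\xi_M\|=\|\bn\|$. Hence
$$
\int_{\ker\beta}e^{Q_2}\,\dd\eta=
\frac{(2\pi\nu)^{\frac{r-1}{2}}}{\mathcal{D}(m)}\;e^{-2\|\bn\|^2/\nu}.
$$
Differentiating in $\xi$ shows that inserting a monomial $\eta^\gamma$ in this integral
multiplies the result by a polynomial in $\bn$ of degree $\le|\gamma|$.

Expanding $P_\ell$ in monomials, we conclude that
$$
\int_\R\Big(\int_\ft e^{Q}P_\ell\,\dd\tau\Big)\dd\sigma=
\frac{2\pi\,(2\pi\nu)^{\frac{r-1}{2}}}{\mathcal{D}(m)}\;
e^{[\psi_2(A\bw,\bw)-2\|\bn\|^2]/\nu}\;\mathcal{R}_\ell(x;\bn,\bw).
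$$
Here $\mathcal{R}_\ell$ is a polynomial of degree $\le3\ell$, smooth in $x$, and
$\mathcal{R}_0=\chi(\mathbf{0})$. The substitution $p\mapsto-p$ shows that
$\mathcal{R}_\ell$ has the parity of $P_\ell$. Since
$$
\lambda^{\frac{1-r}{2}}\cdot2\pi\,(2\pi\nu)^{\frac{r-1}{2}}
=2^{\frac{r+1}{2}}\,\pi\,\Big(\frac{\lambda}{\pi\nu}\Big)^{\frac{1-r}{2}},
$$
formula (\ref{eq:expansion}) is exactly (\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
By Theorem \ref{thm:decay}, up to $O(\lambda^{-\infty})$ the integral (\ref{eq:trace}) is
the sum of the contributions of small disjoint neighborhoods of the $Z_j$. Near $Z_j$, take
a partition of unity $(\vartheta_i)$ subordinate to the charts $(x,\bv)\mapsto x+\bv$,
$\|\bv\|<\rho$. In these charts
$$
\vartheta_i\,\dd V_X=\varrho_i(x,\bv)\,\dd\bv\,\dd V_{Z_j}(x),
\qquad\varrho_i(x,\mathbf{0})=\vartheta_i(x).
$$
Here $\varrho_i$ is smooth with compact support, and $\dd V_{Z_j}$ is the Riemannian density
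divided by $2\pi$, which pushes forward to $\dd V$ on $\pi(Z_j)$.

Let $c=d-d_j$, so that $\dim N_x=2c+r-1$. Replace $\bv$ by $h\bv$, insert (\ref{eq:main}),
and expand $\varrho_i(x,h\bv)$ in $h$ with remainder $O(h^K\|\bv\|^K)$. For large $N$, all
remainders are $O(h^K)$ in $L^1(\dd\bv)$. The coefficient of $h^\ell$ is the Gaussian in
(\ref{eq:main}) times a polynomial of parity $(-1)^\ell$. Its integral over
$\|\bv\|\le\rho/h$ differs by $O(h^\infty)$ from the integral over $N_x$, which vanishes
for odd $\ell$. This gives an expansion in powers of $\lambda^{-1}$.

For the leading term, diagonalize $A|_{W_x}$, with eigenvalues $a_1,\dots,a_c\neq1$ on the
unit circle. Then $\psi_2(A\bw,\bw)=-\sum_k(1-a_k)\,|w_k|^2$, so
$$
\int_{N_x}e^{[\psi_2(A\bw,\bw)-2\|\bn\|^2]/\nu}\,\dd\bv
=\frac{(\pi\nu)^c}{\mathfrak{c}_j}\,\Big(\frac{\pi\nu}{2}\Big)^{\frac{r-1}{2}}.
$$
Multiplying by $\chi(\mathbf{0})\,h^{2c+r-1}$ and by the prefactor in (\ref{eq:main}), we get
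$$
\frac{2\pi}{\mathfrak{c}_j}\,e^{-i\lambda\langle\beta,\bs_0\rangle}\,
\Big(\frac\lambda\pi\Big)^{d_j+1-r}\,
\frac{\chi(\mathbf{0})}{\nu^{\,d_j+2-r}\,\mathcal{D}(m_x)} .
$$
Since $\sum_i\vartheta_i=1$ on $Z_j$, integration in $x$ yields the stated value of
$\mathcal{U}_{j0}$.
\end{proof}

\section{Notational Appendix}

\begin{enumerate}
\item $m_x=\pi(x)$, $y_\bs=\phi^X_{-\bs}(y)$, $h=\lambda^{-1/2}$.
\item $\Phi$, $\xi_M$, $\xi_X$: the moment map and the generating vector fields; see
(\ref{eq:fields}).
\item $Z=X_\beta(\bs_0)$: the points fixed by $\phi^X_{\bs_0}$ at which $\Phi$ lies on
$\R_+\beta$.
\item $\nu=\|\Phi(m_x)\|$ and $A=\dd_{m_x}\phi^M_{-\bs_0}$, for $x\in Z$.
\item $N_x$, $W_x$, $\bv=\bw+\bn$, $\xi$: the normal space to $Z$ and its splitting; see
(\ref{eq:split}).
\item $\mathcal{D}(m)$: the Jacobian of $\eta\mapsto\eta_M(m)$ on $\ker\beta$.
\item $x+(\theta,\bv)$, $\psi_2$, $\langle\bv\rangle$: see \S\ref{sec:hlc}.
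\item $\psi$, $s$: the phase and the symbol of $\Pi$ (Theorem \ref{thm:BS}).
\item $E(\Psi)=\|\partial_\tau\Psi\|^2-\Re\Psi$; $Q$: the quadratic form (\ref{eq:Q}).
\end{enumerate}

\begin{thebibliography}{GUW}

\bibitem[BG]{BG} L. Boutet de Monvel, V. Guillemin, \emph{The spectral theory of Toeplitz
operators}, Annals of Mathematics Studies \textbf{99}, Princeton University Press, 1981.

\bibitem[BS]{BS} L. Boutet de Monvel, J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux
de Bergman et de Szeg\"o}, Ast\'erisque \textbf{34--35} (1976), 123--164.

\bibitem[C]{C} S. Camosso, \emph{Scaling asymptotics of Szeg\"o kernels under commuting
Hamiltonian actions}, arXiv:1503.03335.

\bibitem[DLM]{DLM} X. Dai, K. Liu, X. Ma, \emph{On the asymptotic expansion of Bergman
kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem[GUW]{GUW} V. Guillemin, A. Uribe, Z. Wang, \emph{Semiclassical states associated to
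isotropic submanifolds of phase space}, arXiv:1511.01241.

\bibitem[HHL]{HHL} H. Herrmann, C.-Y. Hsiao, X. Li, \emph{Szeg\H{o} kernel expansion and
equivariant embedding of CR manifolds with circle action}, arXiv:1512.03952.

\bibitem[H]{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I},
2nd ed., Springer, 1990.

\bibitem[MZ]{MZ} X. Ma, W. Zhang, \emph{Bergman kernels and symplectic reduction},
Ast\'erisque \textbf{318} (2008).

\bibitem[MS]{MS} A. Melin, J. Sj\"ostrand, \emph{Fourier integral operators with
complex-valued phase functions}, Lecture Notes in Math. \textbf{459}, Springer, 1975, 120--223.

\bibitem[P]{P} R. Paoletti, \emph{Local trace formulae for commuting Hamiltonians in Toeplitz
quantization}, arXiv:1412.4033.

\bibitem[P1]{P1} R. Paoletti, \emph{Local trace formulae and scaling asymptotics in Toeplitz
quantization}, arXiv:0907.4225.

\bibitem[P2]{P2} R. Paoletti, \emph{Asymptotics of Szeg\"o kernels under Hamiltonian torus
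actions}, Israel J. Math. \textbf{191} (2012); arXiv:1006.4273.

\bibitem[S]{S} W.-C. Shen, \emph{Asymptotics of torus equivariant Szeg\H{o} kernel on a compact
CR manifold}, arXiv:1910.01827.

\bibitem[SZ]{SZ} B. Shiffman, S. Zelditch, \emph{Asymptotics of almost holomorphic sections of
ample line bundles on symplectic manifolds}, J. Reine Angew. Math. \textbf{544} (2002),
181--222; arXiv:math/0212180.

\end{thebibliography}

\end{document}
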